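\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{notation}{Notation}

\newcommand{\OO}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ctr}{\mathbin{\lrcorner}}

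\title{Deformations and ramified lifts of symplectic varieties\\
without Hodge--de Rham degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a primitive symplectic variety in characteristic $p\geq5$ with
torsion-free third crystalline cohomology has a regular deformation ring, whether
or not its Hodge--de Rham spectral sequence degenerates. If it carries a line
bundle of degree prime to $p$, it lifts formally to $W(k)[\sqrt p]$, even if it
does not lift to $W_2(k)$. When torsion is allowed, the variety and its symplectic
form have such a lift exactly when the class of the form comes from crystalline
cohomology. We also give a criterion for the lift to be projective.
\end{abstract}

\tableofcontents

\section{Introduction}

In characteristic $0$, a smooth projective variety with trivial canonical bundle
has unobstructed deformations. Bogomolov proved this for symplectic varieties, and
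Tian and Todorov in general. In characteristic $p$, Deligne \cite{Del} proved that
K3 surfaces are unobstructed and lift to characteristic $0$. In higher dimension,
very simple varieties may fail to lift. Hirokado \cite{Hir} found a non-liftable
Calabi--Yau threefold. Sotto \cite{Sot} showed that, outside a special family, a
projective homogeneous variety under a simple group in characteristic $p\geq5$ is
either unobstructed or has no lift to $W_2(k)$.

The general positive results rest on the degeneration of the Hodge--de Rham
spectral sequence. Brantner and Taelman \cite{BT} proved unobstructedness for
Calabi--Yau varieties with degenerate spectral sequence and torsion-free
crystalline cohomology. Zou \cite{Zou} showed that for a symplectic variety both
conditions are needed only in degree $3$. Takamatsu \cite{Tak} allows torsion for
quasi-$F$-split strict Calabi--Yau varieties of dimension at most $p+1$, where
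degeneration is automatic. Degeneration is also part of the setting of Yang's work
on varieties of $\mathrm{K3}^{[n]}$-type \cite{Yang}. All these results concern
varieties that lift to $W_2(k)$.

In this work we remove the degeneration hypothesis for the higher-dimensional
analogues of K3 surfaces. We find an alternative of the same shape as Sotto's. Here,
however, the obstruction modulo $p^2$ can be overcome by adjoining $\sqrt p$.

\begin{notation}
Let $k$ be an algebraically closed field of characteristic $p$ and let $W=W(k)$. A
primitive symplectic variety is a smooth proper connected $k$-scheme $X$ with a
closed nondegenerate $2$-form $\sigma$, such that
\[H^1(X,\OO_X)=H^0(X,\Omega^1_X)=0,\qquad \dim H^2(X,\OO_X)=1.\]
Write $H=H^2_\cris(X/W)$. A class in $H^2_\dR(X)$ is crystalline if it is in the
image of $H$. Write $\pr\colon H^2_\dR(X)\to H^2(X,\OO_X)$ for the projection and
$V$ for its kernel. The cup product on $H^1(X,\Omega^1_X)$, followed by contraction
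with $\sigma^{-1}$, gives a symmetric pairing
$q\colon V\times V\to H^2(X,\OO_X)$, the analogue of the Beauville--Bogomolov form.
\end{notation}

\begin{mainthm}[Theorems \ref{regular} and \ref{lift}]
Let $(X,\sigma)$ be a primitive symplectic variety of dimension $2n$ in
characteristic $p\geq5$.
\begin{enumerate}
\item Suppose that $H^3_\cris(X/W)$ is torsion-free. Then the deformation ring of
$(X,\sigma)$ is regular. If $X$ lifts to $W_2(k)$, it is a power series ring over
$W$. Otherwise it is $W[[t_1,\dots,t_{b_2}]]/(g)$, with $g(0)=p$.
\item Suppose that $X$ carries a line bundle $L$ with $(L^{2n})$ prime to $p$. Then
$(X,\sigma)$ has a formal lift to $W[\sqrt p]$ if and only if $\sigma$ is
crystalline. This always holds when $H^3_\cris(X/W)$ is torsion-free.
\item Suppose moreover that $L$ is ample, that $\sigma$ is crystalline, and that
either $\pr(H)\neq0$ or $q$ has rank at least $2$ on $H/pH$. Then $(X,\sigma,L)$
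has a smooth projective lift to $W[\sqrt p]$.
\end{enumerate}
\end{mainthm}

This falls short of an unconditional form of Deligne's theorem. If $\sigma$ is not
crystalline, we only exclude lifts of ramification index less than $p$. We do not
construct examples of the second case of (1). The theorem shows that this case need
not be ruled out in order to lift $X$.

\paragraph{Strategy of proof.}
Following Kaledin and Verbitsky \cite{KV}, we deform $X$ together with its form.
Lifting the pair across a square-zero extension amounts to lifting the class of the
form inside the crystalline Hodge filtration (Proposition \ref{KV}). This splits
the problem in two. One must first lift a cohomology class, and then move the lift
into the filtration. Degeneration is normally used to make the second step
automatic. We keep that step as an equation. For a primitive symplectic variety
there is only one equation, and $q$ determines its quadratic part. In the singular
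case it has the shape $p=q(t)+\cdots$. A similar equation occurs for polarized
superspecial K3 surfaces in the work of Ogus \cite{Ogus}.

\subsection{Deformations of closed forms: statement of results}

The first step works equally well for symplectic forms and for volume forms. We call
a closed $r$-form $\alpha$ \emph{nondegenerate} if $v\mapsto v\ctr\alpha$ is an
isomorphism $T\to\Omega^{r-1}$.

\begin{thmx}[Theorem \ref{count}]
Let $p$ be odd and let $X$ be a smooth proper $k$-variety with a nondegenerate
closed $r$-form $\alpha$. Suppose that $\dim H^r_\dR(X)$ equals the Betti number
$b_r$, and put
\[c=\dim\ker\big(H^{r+1}(X,\Omega_X^{\geq r-1})\to H^{r+1}_\dR(X)\big).\]
Then the versal deformation space of $(X,\alpha)$ is cut out set-theoretically by
$c$ equations in a formally smooth $W$-scheme with the same tangent space.
\end{thmx}

For $c=0$ the pair is unobstructed, which is the situation treated in
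\cite{BT,Zou}. As in the work of Ran, Kawamata and Fantechi--Manetti (see
\cite{FM}), we test obstructions on curves. On a curve, the isogeny theorem of
Berthelot and Ogus \cite{BO2} replaces Hodge theory.

\subsection{The period equation: statement of results}

The second step gives a crystalline version of Beauville's local Torelli theorem
\cite{Bea}, with no assumption on torsion.

\begin{thmx}[Corollary \ref{torelli} and Proposition \ref{equation}]
Let $(X,\sigma)$ be a primitive symplectic variety in characteristic $p\geq5$. Over
a base with nilpotent divided powers, a deformation of $(X,\sigma)$ is determined by
its period. If $\tilde\sigma\in H$ lifts $\sigma$ and $y_1,\dots,y_s\in H$, the
locus where $\tilde\sigma+\sum\lambda_iy_i$ is a period is defined by a divided
power ideal with one generator.
\end{thmx}

\section{Deformations of nondegenerate closed forms}

In this section $p$ is odd and $\alpha$ is a nondegenerate closed $r$-form on a
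smooth proper $k$-variety $X$. An \emph{Artinian extension} of $k$ is an Artinian
local $W$-algebra with residue field $k$. A deformation of $(X,\alpha)$ over such a
ring $A$ is a deformation $Y$ of $X$ with a closed relative $r$-form $\tau$ lifting
$\alpha$. The form $\tau$ is again nondegenerate. We write
$F^i=\Omega^{\geq i}_{Y/A}$.

We first describe the lifts of $(Y,\tau)$ cohomologically. We then bound the
obstructions that occur along curves.

\subsection{Lifts and the crystalline Hodge filtration}

Let $A'\to A$ be a surjection of Artinian extensions whose kernel $I$ has square
zero. Give $I$ the trivial divided powers: $\gamma_j=0$ for $j\geq2$. Let
\[K=Ru_*\OO_{Y/A'},\qquad \Fil^rK=Ru_*\mathcal J^{[r]}_{Y/A'}\]
be the crystalline complex of $Y$ and its Hodge filtration, on the Zariski site. If
$U'$ is a smooth lift of an open subset $U\subset Y$, then by
\cite[Theorem 7.2]{BO1}
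\begin{equation}\label{local}
K|_U\simeq\Omega^\bullet_{U'/A'},\qquad
\Fil^rK|_U\simeq\big[I\,\Omega^{r-1}_{U'/A'}\to\Omega^r_{U'/A'}
\to\Omega^{r+1}_{U'/A'}\to\cdots\big].
\end{equation}
Reduction modulo $I$ gives a morphism of exact triangles
\begin{equation}\label{triangles}
\begin{tikzcd}
F^{r-1}\otimes_AI\arrow[r]\arrow[d]&\Fil^rK\arrow[r]\arrow[d]&F^r\arrow[d]\\
\Omega^\bullet_{Y/A}\otimes_AI\arrow[r]&K\arrow[r]&\Omega^\bullet_{Y/A}.
\end{tikzcd}
\end{equation}

The next proposition is a crystalline form of the basic observation of \cite{KV}.
The computation with divided power envelopes is close to that of
\cite[Section 4]{Zou}.

\begin{prop}\label{KV}
The map $(Y',\tau')\mapsto[\tau']$ is a bijection from the set of isomorphism
classes of lifts of $(Y,\tau)$ to $A'$ onto the fibre over $\tau$ of
$H^r(Y,\Fil^rK)\to H^r(Y,F^r)$.
\end{prop}

\begin{proof}
For $U\subset Y$ open, let $\mathcal S(U)$ be the groupoid of lifts of $(U,\tau)$.
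Let $\mathcal P(U)$ be the homotopy fibre over $\tau$ of
\[\mathrm{Map}(\mathbb Z_U[-r],\Fil^rK|_U)\to\mathrm{Map}(\mathbb Z_U[-r],F^r|_U).\]
The target is discrete and the source is a groupoid, because the two complexes start
in degrees $r$ and $r-1$. So $\mathcal S$ and $\mathcal P$ are Zariski stacks, and
$\pi_0\mathcal P(Y)$ is the fibre in the statement. By (\ref{local}) there is a
morphism $\mathcal S\to\mathcal P$. It suffices to show that it is an equivalence on
an affine open $U$ having a lift $U'$ with \'etale coordinates $x_a$.

Every object of $\mathcal S(U)$ is isomorphic to $(U',\tau')$ for some closed lift
$\tau'$ of $\tau$. The automorphisms of $U'$ that reduce to the identity are the
$g=1+v$ with $v\in\Gamma(U,T\otimes I)$, and $g^*\tau'=\tau'+d(v\ctr\tau)$. By
(\ref{local}), the objects of $\mathcal P(U)$ are also the closed lifts of $\tau$.
An arrow $\tau'\to\tau''$ in $\mathcal P(U)$ is a form
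$\beta\in\Gamma(U,\Omega^{r-1}\otimes I)$ with $d\beta=\tau''-\tau'$. Since $\tau$
is nondegenerate, it remains to check that $g$ is sent to $v\ctr\tau$, up to a sign
convention.

The divided power envelope of $U$ in $U'\times_{A'}U'$ has structure sheaf
$\OO_{U'}\langle\xi_a\rangle$, where $\xi_a=p_2^*x_a-p_1^*x_a$. The arrow attached
to $g$ is $(1,g)^*\eta$, where $\eta$ is a primitive of $p_2^*\tau'-p_1^*\tau'$ with
coefficients in the divided power ideal of the $\xi_a$. Give $\xi_a$ and $d\xi_a$
weight $1$. By Cartan's formula, the part of weight $1$ of $p_2^*\tau'-p_1^*\tau'$
is $d\big(\sum_a\xi_a\,\partial_a\ctr\tau'\big)$. By the divided power Poincar\'e
lemma, the rest has a primitive of weight at least $2$. The map $(1,g)^*$ sends
$\xi_a$ to $v(x_a)$. It kills all terms of weight at least $2$, since $I$ has square
zero and trivial divided powers. Hence $(1,g)^*\eta=v\ctr\tau$.
\end{proof}

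\begin{coro}\label{obstruction}
\begin{enumerate}
\item The tangent space of the deformation functor of $(X,\alpha)$ is
$H^r(X,F^{r-1})$.
\item The boundary $\ob(Y,\tau)\in H^{r+1}(Y,F^{r-1}\otimes I)$ of $\tau$ is natural
in the extension $A'\to A$. It vanishes if and only if $(Y,\tau)$ lifts to $A'$.
\item If the de Rham class of $\tau$ lifts to $H^r(Y,K)$, then $\ob(Y,\tau)$ maps to
zero in $H^{r+1}(Y,\Omega^\bullet_{Y/A}\otimes I)$.
\end{enumerate}
\end{coro}

\begin{proof}
Combine Proposition \ref{KV} with the long exact sequences of (\ref{triangles}),
noting that $H^{r-1}(Y,F^r)=0$.
\end{proof}

\subsection{Obstructions along curves}

Deformations of $(X,\alpha)$ glue over fibre products, so the deformation functor
has a hull $R$ by \cite{Sch}. Write
\[R=P/\fa,\qquad P=W[[t_1,\dots,t_d]],\qquad d=\dim H^r(X,F^{r-1}).\]
Then $\fa\subset pP+(t)^2$. Let $\n$ be the maximal ideal of $P$.

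\begin{lemma}\label{curve}
Suppose that $\dim H^r_\dR(X)=b_r$. Let $O$ be a discrete valuation ring, finite
over $W$, with uniformizer $\pi$ and ramification index $e$. Let $N>e/(p-1)$, and
put $A=O/\pi^N$ and $A'=O/\pi^{N+1}$. For every deformation $Y$ of $X$ over $A$, the
map $H^r(Y,K)\to H^r_\dR(Y/A)$ is surjective.
\end{lemma}

\begin{proof}
For $j\geq2$, the $\pi$-adic valuation of $\pi^{Nj}/j!$ is at least
$Nj-e(j-1)/(p-1)>N$. So $\pi^NO$ has divided powers, and they induce the trivial
ones on $\pi^NA'$. Put $M=R\Gamma_\cris(Y/O)$. By the finiteness and base change
theorems of \cite[Section 7]{BO1}, $M$ is a perfect complex of $O$-modules, and
\[M\otimes^LA'\simeq R\Gamma(Y,K),\quad M\otimes^LA\simeq R\Gamma_\dR(Y/A),\quad
M\otimes^Lk\simeq R\Gamma_\dR(X).\]

Let $Y_0$ be the reduction of $Y$ to $A_0=O/(p,\pi^N)$, so that
$M\simeq R\Gamma_\cris(Y_0/O)$. The relative Frobenius of a smooth $A_0$-scheme
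induces an isomorphism on crystalline cohomology over $O$ after inverting $p$
\cite[Theorem 1.3]{BO2}. For large $m$, the $m$-th power of the Frobenius of $A_0$
factors through $k$, so $Y_0^{(p^m)}\simeq X^{(p^m)}\otimes_kA_0$. Therefore
$H^r(M)$ has rank $b_r$.

Represent $M$ by a minimal complex of finite free $O$-modules. Its term of degree
$r$ has rank $\dim H^r_\dR(X)=b_r$, so the two adjacent differentials vanish. Hence
$H^r(M)\to H^r(M\otimes^LA)$ is surjective. This map factors through $H^r(Y,K)$.
\end{proof}

\begin{thm}\label{count}
Suppose that $\dim H^r_\dR(X)=b_r$. Let $E$ be the kernel of
$H^{r+1}(X,F^{r-1})\to H^{r+1}_\dR(X)$ and let $c=\dim E$. There exist
$g_1,\dots,g_c\in\fa$ such that $\sqrt{\fa}=\sqrt{(g_1,\dots,g_c)}$. In particular
$\dim R\geq d+1-c$, and $R=P$ if $c=0$.
\end{thm}

\begin{proof}
Apply Corollary \ref{obstruction} to the extension
$P/(\n\fa+\n^m)\to P/(\fa+\n^m)$ for large $m$. This gives a linear map
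\[\ob\colon(\fa/\n\fa)^\vee\to H^{r+1}(X,F^{r-1}).\]
As for any complete linear obstruction theory, it is injective \cite{FM}. So
$Z=\ob^{-1}(E)$ has dimension at most $c$. Choose $g_1,\dots,g_c\in\fa$ such that no
nonzero element of $Z$ vanishes on all of them.

Suppose that the two radicals differ. The punctured spectrum of $P$ is Jacobson, so
there is a prime $\mathfrak p$ with $\dim P/\mathfrak p=1$ which contains the $g_i$
but not $\fa$. The normalization $O$ of $P/\mathfrak p$ is a complete discrete
valuation ring with residue field $k$. Let $\pi$ be a uniformizer and write
$\fa O=\pi^NO$. The map
\[\zeta\colon\fa/\n\fa\to\pi^NO/\pi^{N+1}O\simeq k\]
is nonzero and vanishes on the $g_i$. By naturality, $\ob(\zeta)$ is the obstruction
to lifting to $O/\pi^{N+1}$ the deformation defined by $R\to O/\pi^N$.

We claim that Lemma \ref{curve} applies to this extension. If
$p\notin\pi^{N+1}O$, then $O$ is finite over $W$ with $e\leq N$, and the claim is
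clear. If $p\in\pi^{N+1}O$, then $N\geq2$ because $\fa\subset pP+(t)^2$. In this
case $O/\pi^{N+1}\simeq k[\pi]/\pi^{N+1}$ is also the reduction modulo $p$ of
$W[p^{1/(N+1)}]$. The ramification index of that ring is $N+1<N(p-1)$, which proves
the claim.

By Corollary \ref{obstruction}(3) we get $\zeta\in Z$. This contradicts the choice
of the $g_i$.
\end{proof}

\section{A study of the periods of a primitive symplectic variety}

From now on $p\geq5$ and $(X,\sigma)$ is a primitive symplectic variety of dimension
$2n$. We make no assumption on torsion in this section. We first relate $q$ to
degrees of line bundles and to second-order deformations. We then construct the
equation satisfied by periods.

\subsection{Preliminaries: periods and the pairing $q$}

Put $C=R\Gamma_\cris(X/W)$. We have $H^1_\dR(X)=0$, so $H$ is torsion-free. There is
an exact sequence
\begin{equation}\label{uct}
0\to H/pH\to H^2_\dR(X)\to H^3_\cris(X/W)[p]\to0.
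\end{equation}
Since $H^1(X,\OO_X)=0$, the space $V$ is the tangent space $H^2(X,F^1)$. For
$y\in V$, let $\bar y$ be its image in $H^1(X,\Omega^1_X)$, and let
$y^\sharp\in H^1(X,T_X)$ satisfy $y^\sharp\ctr\sigma=\bar y$. Then
\[q(y,y')=y^\sharp\ctr\bar y'\in H^2(X,\OO_X).\]
We fix an isomorphism $H^2(X,\OO_X)\simeq k$. We apply $\pr$ and $q$ to elements of
$H$ through their reductions modulo $p$. The crystalline Chern class $\ell\in H$ of
a line bundle $L$ satisfies $\pr(\ell)=0$.

The following is a weak form of the Fujiki relation.

\begin{lemma}\label{pfaffian}
If $(L^{2n})$ is prime to $p$, then $q(\ell,\ell)\neq0$.
\end{lemma}

\begin{proof}
There is a generator $\omega$ of $\Omega_X^{2n}$ such that
$a_1\wedge\dots\wedge a_{2n}=\mathrm{Pf}\big(\sigma^{-1}(a_i,a_j)\big)\,\omega$ for
all local $1$-forms $a_i$. The symmetric group acts by the sign on the cup power
$\bar\ell^{\otimes2n}\in H^{2n}(X,(\Omega_X^1)^{\otimes2n})$. So the $(2n-1)!!$
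terms of the Pfaffian contribute equally, and
\[\bar\ell^{\,2n}=\pm(2n-1)!!\;q(\ell,\ell)^n\,\omega
\quad\text{in }H^{2n}(X,\Omega_X^{2n}),\]
where the power on the right is a cup power in $H^*(X,\OO_X)$. The trace of the left
side is $(L^{2n})$ modulo $p$.
\end{proof}

\begin{defi}
A test algebra is an Artinian extension $A$ of $k$ with divided powers on its
maximal ideal $\m$, compatible with those of $pW$, such that $\m^{[m]}=0$ for some
$m$. The period of a deformation $(Y,\tau)$ over $A$ is the image of $\tau$ under
the crystalline isomorphism $H^2_\dR(Y/A)\simeq H^2(C\otimes^L_WA)$.
\end{defi}

We give $k[\lambda]/(\lambda^m)$, for $m\leq3$, the divided powers with
$\gamma_j(\lambda)=0$ for $j\geq m$, and we do the same for tensor products of such
rings. By Proposition \ref{KV}, the class $\sigma+\lambda y$ is a period over
$k[\lambda]/(\lambda^2)$ if and only if $y\in V$.

\begin{lemma}\label{hessian}
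\begin{enumerate}
\item The first-order deformation with period $\sigma+\lambda y$ has
Kodaira--Spencer class $\pm y^\sharp$. A line bundle $L$ extends to it if and only
if $q(y,\ell)=0$.
\item If $\sigma+\epsilon_1y+\epsilon_2y'+\epsilon_1\epsilon_2y''$ is a period over
$k[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$, then $y,y'\in V$ and
$\pr(y'')=\pm q(y,y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y_1,\tau_1)$ be a deformation over $A=k[\epsilon_1]/(\epsilon_1^2)$ with
period $\sigma+\epsilon_1y$ and Kodaira--Spencer class $\kappa$. In the crystalline
trivialization, the Gauss--Manin derivative
$\nabla\colon H^2_\dR(Y_1/A)\to H^2_\dR(X)$ is $\partial/\partial\epsilon_1$. On the
graded pieces of the Hodge filtration it is contraction with $\pm\kappa$
\cite[1.4.1.7]{Katz}. Applied to $\tau_1$, this gives $\bar y=\pm\kappa\ctr\sigma$.
The obstruction to extending $L$ is $\kappa\ctr\bar\ell$. This proves (1).

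In (2), let $(Y_1,\tau_1)$ be the restriction of the given deformation to $A$. The
given deformation and the constant one are two lifts of $(Y_1,\tau_1)$ to
$A[\epsilon_2]/(\epsilon_2^2)$. By (\ref{triangles}), the difference of their
periods comes from $H^2(Y_1,F^1\otimes\epsilon_2A)$. So $y'+\epsilon_1y''$ comes
from $H^2(Y_1,F^1)$. Applying $\nabla$ gives $\pr(y'')=\pm\kappa\ctr\bar y'$.
\end{proof}

\subsection{The period equation}

Call a divided power surjection $A'\to A$ of test algebras \emph{elementary} if its
kernel $I$ is killed by the maximal ideal and has trivial divided powers.

\begin{lemma}\label{step}
Let $A'\to A$ be elementary, let $(Y,\tau)$ be a deformation over $A$, and let
$x\in H^2(C\otimes^LA')$ lift its period. There is an element
$o\in H^2(X,\OO_X)\otimes I\simeq I$, compatible with quotients of $I$, which
vanishes if and only if $(Y,\tau)$ has a lift with period $x$. Such a lift is unique
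up to isomorphism.
\end{lemma}

\begin{proof}
Crystalline invariance and base change give $R\Gamma(Y,K)\simeq C\otimes^LA'$. By
(\ref{triangles}) there is an exact triangle
\[\OO_X\otimes_kI\to K/\Fil^2K\to\Omega^\bullet_{Y/A}/F^2.\]
Since $H^1(X,\OO_X)=H^0(X,\Omega_X^1)=0$, d\'evissage shows that all three terms
have vanishing $H^1$. The image of $x$ in $H^2(Y,K/\Fil^2K)$ maps to zero in
$H^2(Y,\Omega^\bullet_{Y/A}/F^2)$. It therefore comes from a unique element $o$ of
$H^2(X,\OO_X)\otimes I$.

We have $o=0$ if and only if $x$ comes from a class in $H^2(Y,\Fil^2K)$, and this
class is then unique. Its image in $H^2(Y,F^2)$ is $\tau$, because $H^2(Y,F^2)$
injects into $H^2_\dR(Y/A)$. We conclude by Proposition \ref{KV}.
\end{proof}

\begin{coro}\label{torelli}
Two deformations over a test algebra with the same period are uniquely isomorphic.
\end{coro}

\begin{proof}
The maps $A/\m^{[i+1]}\to A/\m^{[i]}$ are elementary, so we can use Lemma \ref{step}
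inductively. The isomorphism is unique because
$H^0(X,T_X)\simeq H^0(X,\Omega^1_X)=0$.
\end{proof}

Suppose now that $\sigma$ lifts to $\tilde\sigma\in H$, and choose
$y_1,\dots,y_s\in H$. Let $D=W\langle\lambda_1,\dots,\lambda_s\rangle$ be the divided
power polynomial algebra, let $\m$ be the kernel of $D\to k$, and put
$D_m=D/\m^{[m]}$. The $D_m$ are test algebras. Their limit $\widehat D$ consists of
all series $\sum_\nu a_\nu\lambda^\nu/\nu!$ with $a_\nu\in W$. Put
\[x=\tilde\sigma+\lambda_1y_1+\dots+\lambda_sy_s.\]

\begin{prop}\label{equation}
\begin{enumerate}
\item There is a smallest divided power ideal $J_m\subset\m D_m$ such that $x$ is a
period over $D_m/J_m$. The corresponding deformations $(Y_m,\tau_m)$ are compatible
as $m$ varies.
\item There is $f\in\widehat D$ whose image generates $J_m$ as a divided power
ideal, for every $m$.
\item For every line bundle $L$ on $X$ there is $h\in\widehat D$ with the following
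property. The bundle $L$ extends to the restriction of $Y_m$ to a nonzero quotient
of $D_m/J_m$ if and only if $h$ vanishes in that quotient.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The class $x$ is a period over $k$. Suppose that it is a period over $D_m/J$ and
over $D_m/J'$. By Corollary \ref{torelli} the two deformations agree over
$D_m/(J+J')$, so they glue over $D_m/(J\cap J')$. We have
$H^1(C\otimes^LD_m/(J+J'))=0$, so by the Mayer--Vietoris sequence the glued
deformation has period $x$. As $D_m$ is Artinian, $J_m$ exists. The minimality of
$J_m$ and of $J_{m+1}$ shows that $J_{m+1}$ maps onto $J_m$. Compatibility follows
from Corollary \ref{torelli}.

(2) Put $J'_m=\m J_m+J_m^{[2]}$. The surjection $D_m/J'_m\to D_m/J_m$ is elementary.
Let $o\in J_m/J'_m$ be given by Lemma \ref{step}. Then $x$ is a period over
$(D_m/J'_m)/(o)$, so $o$ spans $J_m/J'_m$ by minimality.

Any $f_m\in J_m$ that spans $J_m/J'_m$ generates $J_m$ as a divided power ideal.
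Indeed, modulo the divided power ideal of $f_m$ we have $J_m=\m J_m+J_m^{[2]}$. By
induction this gives $J_m\subset\m^{[i]}$ for all $i$ in that quotient.

If all the $J_m$ vanish, take $f=0$. Otherwise, for large $m$ the spaces $J_m/J'_m$
are lines with surjective transition maps. Since $J_{m+1}\to J_m$ is surjective, we
can choose compatible generators $f_m$. They define $f$.

(3) We argue as in \cite[Proposition 1.5]{Del}. Extensions of $L$ are unique up to
isomorphism because $H^1(X,\OO_X)=0$. They therefore glue, and there is a smallest
ideal $\mathfrak b_m\subset D_m/J_m$ modulo which $L$ extends. By minimality, the
obstruction in $H^2(X,\OO_X)\otimes\mathfrak b_m/\m\mathfrak b_m$ spans
$\mathfrak b_m/\m\mathfrak b_m$. So $\mathfrak b_m$ is principal. As above,
$\mathfrak b_{m+1}$ maps onto $\mathfrak b_m$. We choose compatible generators and
lift them to $h\in\widehat D$.
\end{proof}

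We need only a few coefficients of these two series.

\begin{lemma}\label{coefficients}
The constant terms of $f$ and $h$ lie in $pW$. Moreover:
\begin{enumerate}
\item the coefficient of $\lambda_i$ in $f$ is a unit if and only if
$\pr(y_i)\neq0$;
\item if $\pr(y_i)=0$ and $q(y_i,y_i)\neq0$, the coefficient of $\lambda_i^2$ in $f$
is a unit;
\item if $\pr(y_i)=0$, the coefficient of $\lambda_i$ in $h$ is a unit if and only
if $q(y_i,\ell)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both series vanish in $k$, which gives the first assertion. Now take $m\geq3$ and
set $p$ and the variables other than $\lambda_i$ equal to zero. By the minimality of
$J_m$, the series $f$ vanishes in $k[\lambda_i]/(\lambda_i^2)$ if and only if
$\sigma+\lambda_iy_i$ is a period there. This proves (1). Assertion (3) then follows
from Lemma \ref{hessian}(1).

If (2) failed, $f$ would vanish in $k[\lambda_i]/(\lambda_i^3)$, and
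$\sigma+\lambda_iy_i$ would be a period over this ring. We pull back along the
divided power map $\lambda_i\mapsto\epsilon_1+\epsilon_2$. Lemma \ref{hessian}(2)
with $y''=0$ gives $q(y_i,y_i)=0$, a contradiction.
\end{proof}

\section{Deformations of primitive symplectic varieties}

We keep the notation of the previous section. We first determine the deformation
ring in the absence of torsion. We then solve the period equation in general.

\subsection{The deformation ring is regular}

\begin{thm}\label{regular}
Suppose that $H^3_\cris(X/W)$ is torsion-free. Then the deformation ring $R$ of
$(X,\sigma)$ is regular. More precisely:
\begin{enumerate}
\item If $\pr\neq0$, then $R\simeq W[[t_1,\dots,t_{b_2-1}]]$.
\item If $\pr=0$, then $X$ does not lift to $W_2(k)$, and
$R\simeq W[[t_1,\dots,t_{b_2}]]/(g)$ with $g(0)=p$. If in addition $q\neq0$, then
the initial form of $g$ modulo $p$ is a nonzero multiple of $q(t,t)$, and $R$ is
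flat over $W$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{uct}) we have $\dim H^2_\dR(X)=b_2$, so Theorem \ref{count} applies with
$r=2$. The space $E$ is isomorphic to the cokernel of $\pr$. If $\pr\neq0$, then
$c=0$ and $d=b_2-1$, which proves (1).

Suppose that $\pr=0$. Then $c=1$ and $d=b_2$, so $\dim R\geq b_2$. If $X$ lifted to
$W_2(k)$, its Hodge--de Rham spectral sequence would degenerate in total degrees
less than $p$ \cite[Corollaire 2.4]{DI}, and $\pr$ would be surjective. So $X$ does
not lift. In particular the map $P\to W_2(k)$ given by $t\mapsto0$ does not kill
$\fa$, and we can choose $g\in\fa$ with $g(0)=p$. As $g\notin\n^2$, the ring $P/(g)$
is a regular local domain of dimension $b_2$. Its quotient $R$ has dimension at
least $b_2$, so $R=P/(g)$.

The reduction of $g$ modulo $p$ has no constant or linear term. Let $Q$ be the
symmetric bilinear form on $V$ attached to its quadratic part. If $Q(y,y')=0$, then
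$t\mapsto\epsilon_1y+\epsilon_2y'$ defines a map
$R\to k[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. Lemma \ref{hessian}(2)
and $\pr=0$ then give $q(y,y')=0$. Suppose that $q\neq0$. Then $Q\neq0$. A nonzero
bilinear form is a squarefree polynomial on $V\times V$, so $Q$ divides $q$ by the
Nullstellensatz. Hence the two forms are proportional. Thus $g$ is not a unit
multiple of $p$, and $p$ is nonzero in the domain $R$.
\end{proof}

\subsection{Lifts to characteristic zero}

Put $O=W[\pi]$, where $\pi^2=p$. Since $k$ is algebraically closed and $p$ is odd,
$O[1/p]$ is the only quadratic extension of $W[1/p]$.

\begin{thm}\label{lift}
\begin{enumerate}
\item If $(X,\sigma)$ has a formal lift to a discrete valuation ring, finite over
$W$, of ramification index less than $p$, then $\sigma$ is crystalline.
\item Suppose that $\sigma$ is crystalline and that $L$ is a line bundle with
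$(L^{2n})$ prime to $p$. Then $(X,\sigma)$ has a formal lift to $O$.
\item Suppose moreover that $L$ is ample. If $\pr(H)\neq0$, then $(X,\sigma,L)$ has
a smooth projective lift to $W$. If $\pr(H)=0$ and $q$ has rank at least $2$ on
$H/pH$, it has a smooth projective lift to $O$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The maximal ideal of such a ring $O'$ has divided powers. So the second de Rham
cohomology of the lift is $H\otimes_WO'$, and the class of the lifted form reduces
to $\sigma$.

\smallskip
For (2) and (3) we look for zeros of the series of Proposition \ref{equation}. Since
$p\geq5$, the $\pi$-adic valuation of $\pi^{|\nu|}/\nu!$ tends to infinity with
$|\nu|$, and it is at least $3$ for $|\nu|\geq3$. So every element of $\widehat D$
converges on the polydisc $|\lambda_i|\leq|\pi|$. A zero of $f$ in $(\pi O)^s$
defines compatible maps $D_m/J_m\to O/(\pi O)^{[m]}$. The ideals $(\pi O)^{[m]}$
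tend to zero, so we obtain a formal lift of $(X,\sigma)$ to $O$. If $h$ vanishes at
the same point, then $L$ extends to this lift. If $L$ is ample, the lift and its
form are then algebraic by Grothendieck's existence theorem. In the same way, zeros
in $(pW)^s$ give lifts to $W$. Recall that $q(\ell,\ell)\neq0$ by Lemma
\ref{pfaffian}.

\smallskip\noindent
\emph{The case $\pr(H)\neq0$.} Take $s=2$, choose $y_1$ with $\pr(y_1)\neq0$, and
put $y_2=\ell$. The series $f(pz)/p$ and $h(pz)/p$ are restricted power series over
$W$, and their reductions modulo $p$ are affine linear. By Lemma \ref{coefficients},
the matrix of their linear parts is triangular with nonzero diagonal entries.
Hensel's lemma gives a common zero. This proves (2) and (3) in this case.

\smallskip\noindent
\emph{The case $\pr(H)=0$, assertion (2).} Take $s=1$ and $y_1=\ell$. By Lemma
\ref{coefficients}, $f(\pi z)/p$ is a restricted power series over $O$, and
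\[f(\pi z)/p\equiv a+a'z^2\pmod\pi,\qquad a\in k,\quad a'\in k^\times.\]
By Weierstrass preparation, $f$ has one or two zeros in the disc
$|\lambda|\leq|\pi|$ over an algebraic closure of $W[1/p]$. The coefficients of $f$
lie in $W[1/p]$, so the Galois group of this field permutes the zeros. Each of them
is therefore defined over an extension of degree at most $2$, and so lies in
$\pi O$.

\smallskip\noindent
\emph{The case $\pr(H)=0$, assertion (3).} Since $q(\ell,\ell)\neq0$ and $q$ has
rank at least $2$ on $H/pH$, there is $y_1\in H$ with $q(y_1,\ell)=0$ and
$q(y_1,y_1)\neq0$. Take $s=2$ and $y_2=\ell$. Let $O\{z_1,z_2\}$ be the ring of
restricted power series. By Lemma \ref{coefficients} it contains
$\Phi=f(\pi z)/p$ and $\Psi=h(\pi z)/\pi$, and
\[\Psi\equiv bz_2\pmod\pi,\qquad\Phi\equiv a+a'z_1^2\pmod{(\pi,z_2)},\]
with $a',b\in k^\times$. The reductions of $\Psi$ and $\Phi$ form a regular sequence
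in $k[z_1,z_2]$, with quotient of length $2$. Hence $O\{z_1,z_2\}/(\Phi,\Psi)$ is
free of rank $2$ over $O$. So $f$ and $h$ have one or two common zeros in the
polydisc. By the same Galois argument, these lie in $(\pi O)^2$.
\end{proof}

\begin{coro}
In either case of Theorem \ref{lift}(3), there is a complex projective symplectic
manifold with $h^{1,0}=0$ and $h^{2,0}=1$ which has the same Chern numbers as $X$,
and the same $\mathbb Z_l$-cohomology ring for every prime $l\neq p$.
\end{coro}

\begin{proof}
Descend the generic fibre of the lift to a finitely generated field, and embed this
field in $\mathbb C$. Semicontinuity gives $h^{0,1}=0$ and $h^{0,2}\leq1$. The
lifted form and Hodge symmetry then give the stated Hodge numbers. Chern numbers are
constant in smooth proper families, and the last assertion is smooth and proper base
change.
\end{proof}

Two cases stand between these results and an unconditional formal lifting theorem.

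\begin{question}
Let $(X,\sigma)$ be a projective primitive symplectic variety.
\begin{enumerate}
\item In Theorem \ref{regular}(2), can the deformation ring be
$k[[t_1,\dots,t_{b_2}]]$? If so, then $q=0$ and every line bundle on $X$ has degree
divisible by $p$.
\item If $\sigma$ is not crystalline, can $(X,\sigma)$ lift over a discrete
valuation ring of ramification index at least $p$?
\end{enumerate}
\end{question}

\end{document}
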